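\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\title[Schubert calculus and modular branching]{Schubert calculus and the modular branching problem for ${\rm GL}_n(K)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\CC}{\mathbf C}
\newcommand{\FF}{\mathbf F}
\newcommand{\lm}{\lambda}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ModP}{{\rm Mod}_p{\rm P}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fr}{Fr}
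\DeclareMathOperator{\per}{per}

\begin{document}

\begin{abstract}
Let $K$ be an algebraically closed field of odd characteristic $p$. We prove that deciding whether an irreducible rational $\GL_n(K)$-module contains a nonzero $\GL_{n-1}(K)$-high weight vector of a given weight is at least as hard as deciding whether a permanent is nonzero modulo $p$. Unless ${\rm NP}={\rm RP}$, the criteria of Kleshchev and Shchigolev therefore have no efficient extension to arbitrary weights. The proof rests on a complete description of the high weight vectors, in all levels, for a family of highest weights. They are governed by an Euler class modulo $p$ on Schubert varieties, and every Littlewood--Richardson coefficient arises in this way. We also reduce the general problem to $p$-restricted highest weights, which completes the rectangular case.
\end{abstract}

\maketitle

\section{Introduction}\label{in}

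Throughout, $K$ is an algebraically closed field of characteristic $p>0$, and $\GL_{n-1}(K)$ is embedded in $\GL_n(K)$ as the upper left corner. Weights are elements of $\Z^n$, and $X^+(n)$ is the set of weakly decreasing weights. For $\lm\in X^+(n)$, we write $L_n(\lm)$ for the irreducible rational module with highest weight $\lm$. The root with $1$ at position $i$ and $-1$ at position $j$ is written $\alpha(i,j)$, and $[s..t]$ stands for $\{x\in\Z\mid s\le x\le t\}$.

A {\it $\GL_{n-1}(K)$-high weight vector} is a vector whose span is stable under the upper triangular matrices of $\GL_{n-1}(K)$. A weight is {\it normal} for $\lm$ if $L_n(\lm)$ contains a nonzero such vector of that weight. Every normal weight has the form
\begin{equation}\label{eq:interlace}
\lm(a):=\lm-\sum_{i=1}^{n-1}a_i\,\alpha(i,n),\qquad 0\le a_i\le\lm_i-\lm_{i+1},
\end{equation}
and $a_1+\cdots+a_{n-1}$ is called its {\it level}. In characteristic zero, all these weights are normal. The modular branching problem, in the form considered here, is to decide which of them are normal in characteristic $p$.

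Kleshchev \cite{Kl} solved this problem in level one; see \cite{Br} for the quantum version. Brundan, Kleshchev and Suprunenko \cite{BKS} solved it when the restriction of $L_n(\lm)$ is semisimple. Shchigolev obtained sufficient conditions in higher levels \cite{Sh1,Sh2} and a criterion for the rectangular weights $\lm-d\,\alpha(i,n)$ with $d<p$ \cite{Sh3}. The criteria of \cite{Kl} and \cite{Sh3} ask for a matching between two sets defined by congruences modulo $p$ (see \cite[Lemma~5.4]{Sh3}), so they can be checked in polynomial time. Our main result shows that no such criterion can be expected in general.

\begin{theorem}\label{th:hard}
Fix an odd prime $p$. From a bipartite graph $\Gamma$, one can construct in polynomial time an integer $n$ and weights $\lm\in X^+(n)$ and $\mu\in\Z^n$, written in unary, such that $\mu$ is normal for $\lm$ if and only if the number of perfect matchings of $\Gamma$ is not divisible by $p$.

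Consequently, deciding normality is $\ModP$-hard, and it cannot be done in polynomial time unless ${\rm NP}={\rm RP}$.
\end{theorem}

We deduce this from an exact criterion, which needs some notation. Call $\lm\in X^+(n)$ {\it thin} if $\lm_n=0$ and $\lm_i-\lm_{i+1}\le1$ for all $i<n$. Let $h_1<\cdots<h_m$ be the indices $i$ with $\lm_i>\lm_{i+1}$, and put $c_t:=\lm_{h_t}-h_t$. The weights~(\ref{eq:interlace}) are then
$$
\mu_A:=\lm-\sum_{t\in A}\alpha(h_t,n),\qquad A\subset[1..m].
$$
Call a thin weight {\it monotone} if $[1..m]$ is divided, from left to right, into intervals $I_1,\ldots,I_s$ (possibly empty) such that $s\le p$ and, for some integer $c$,
$$
c_t\equiv c+j\pmod p\quad\mbox{for all }t\in I_j.
$$

Let $V_j$ be the complex vector space with basis $e_t$, $t\in I_j$. For $u\in I_j$, let $V_{\ge u}\subset V_j$ be spanned by those basis vectors with $t\ge u$. Given $A$, put $r_j:=|A\cap I_j|$. The Schubert variety
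$$
\Omega_A\subset\Gr(r_1,V_1)\times\cdots\times\Gr(r_s,V_s)
$$
consists of all $(S_1,\ldots,S_s)$ with $\dim(S_j\cap V_{\ge u})\ge|A\cap I_j\cap[u..m]|$ for all $j$ and all $u\in I_j$. Regarding the $S_j$ as tautological bundles, we form the Euler class
$$
\mathbf e:=\prod_{j=1}^{s-1}c_{\rm top}\bigl(\Hom(S_j,V_{j+1}/S_{j+1})\bigr).
$$

\begin{theorem}\label{th:euler}
Let $\lm$ be monotone and $A\subset[1..m]$. Then $\mu_A$ is normal for $\lm$ if and only if the image of $\mathbf e$ in $H^*(\Omega_A;\FF_p)$ is nonzero.
\end{theorem}

If $A=\{u\}$ with $u\in I_j$, then $\Omega_A$ is a projective space. The condition then says that $I_j$ has at least $|I_{j+1}|$ elements greater than $u$ (with $I_{s+1}$ empty), which is Kleshchev's rule for these $\lm$.

Three intervals of equal length already give all Littlewood--Richardson coefficients $c_{\alpha,\beta}^\gamma$. For a partition $\alpha$ inside the $r\times(N-r)$ rectangle, let $\alpha^\vee$ be its complement in the rectangle, and put $[\alpha]:=\{\alpha_{r+1-k}+k\mid k\in[1..r]\}$.

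\begin{theorem}\label{th:LR}
Let $p$ be odd, let $1\le r\le N$, and let $\alpha,\beta,\gamma$ be partitions inside the $r\times(N-r)$ rectangle with $|\alpha|+|\beta|=|\gamma|$. Let $n=3N(p-1)-1$, and let $\lm\in X^+(n)$ be the thin weight with
$$
h_t=(p-1)t+1-\lceil t/N\rceil,\qquad t\in[1..3N].
$$
Put $A:=[\alpha]\cup(N+[\beta])\cup(2N+[\gamma^\vee])$. Then the weight $\mu_A$, which has level $3r$, is normal for $\lm$ if and only if $c_{\alpha,\beta}^\gamma\not\equiv0\pmod p$.
\end{theorem}

For $p>c_{\alpha,\beta}^\gamma$, the normality of $\mu_A$ is thus decided by Horn's inequalities \cite{Kly,KT}. For smaller $p$, the value of the coefficient matters. Take $r=3$, $N=3k+3$, $\alpha=\beta=(2k,k)$ and $\gamma=(3k,2k,k)$, so that $c_{\alpha,\beta}^\gamma=k+1$. The set $A$, the order of the removable and addable nodes of $\lm$, and the coincidences between their residues are the same for all $p\ge5$. Yet $\mu_A$ is normal exactly when $p\nmid k+1$. So these data, which determine normality in level one, no longer do so in level nine. This conclusion needs no assumption from complexity theory.

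In contrast, the hypothesis $d<p$ of \cite{Sh3} can be removed. A weight $\lm\in X^+(n)$ is {\it $p$-restricted} if $\lm_i-\lm_{i+1}<p$ for all $i<n$.

\begin{theorem}\label{th:digits}
Let $\lm=\lm^0+p\lm^1$, where $\lm^0,\lm^1\in X^+(n)$ and $\lm^0$ is $p$-restricted. Let $a=a^0+pa^1$, where $a^0,a^1\in\Z_{\ge0}^{n-1}$ and all $a^0_i<p$. Then $\lm(a)$ is normal for $\lm$ if and only if $\lm^0(a^0)$ is normal for $\lm^0$ and $\lm^1(a^1)$ is normal for $\lm^1$.
\end{theorem}

In particular, normalize $\lm_n=0$ and write $\lm=\sum p^k\lm^k$ and $d=\sum p^kd_k$, where the $\lm^k$ are $p$-restricted and $0\le d_k<p$. Then $\lm-d\,\alpha(i,n)$ is normal if and only if the criterion of \cite[Theorem~1.1]{Sh3} holds for every pair $(\lm^k,d_k)$ with $d_k>0$.

Theorem~\ref{th:digits} is proved in Section~\ref{digits}, and the later sections are independent of it. In Section~\ref{norms}, we apply a product of root vectors to the highest vector in characteristic zero and compute the norms of its $\gl_{n-1}$-components. The individual norms need not be $p$-integral. In Section~\ref{geometry}, we recognize their sum over a central character modulo $p$ as a fixed point formula on a resolution of $\Omega_A$. This yields Theorems~\ref{th:euler} and~\ref{th:LR} in Section~\ref{criterion}. In Section~\ref{main}, we use the Steinberg character to convert a permanent into a Littlewood--Richardson coefficient modulo $p$.

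The closest precedent for Theorem~\ref{th:LR} is the work of Williamson \cite{W1,W2}, who found numbers from Schubert calculus, realized as Euler numbers, in the intersection forms that control modular characters. The problem considered here is a multiplicity-free one, and our proof uses neither Soergel bimodules nor sheaves. The class $\mathbf e$ is the one with which Crawley-Boevey \cite{CB} counts subrepresentations of a general representation of a quiver; Schubert conditions on subrepresentations are studied in \cite{BVW}. The encoding of a matching by digits in Section~\ref{alternants} adapts a device of Garey and Johnson \cite[\S4.2]{GJ}.

Finally, we note the limits of these results. Theorems~\ref{th:hard} and~\ref{th:LR} use three distinct residues and leave $p=2$ open. They also concern high weight vectors, and do not imply that the socle of the restriction is hard to compute.

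\section{Notation and definitions}\label{nd}

\subsection{Generalities}
The matrix units of $\gl_n$ are denoted by $E_{i,j}$, and $F_{i,j}:=E_{j,i}$ for $i<j$. The subalgebra spanned by the $E_{k,l}$ with $k,l\in[i..j]$ is denoted by $\gl[i..j]$. For weights $\mu$ and $\nu$, we write $\nu\ge\mu$ if $\nu-\mu$ is a sum of roots $\alpha(i,j)$ with $i<j<n$. The notation $\lm(a)$ of~(\ref{eq:interlace}) is used for all $a\in\Z_{\ge0}^{n-1}$. Standard facts on rational modules are taken from \cite{Ja}.

Let $W$ be the irreducible $\gl_n(\Q)$-module with highest weight $\lm$ and highest vector $v^+_\lm$. It carries a symmetric bilinear form with $(v^+_\lm,v^+_\lm)=1$ and $(E_{i,j}v,w)=(v,E_{j,i}w)$. Applying the Kostant $\Z$-form to $v^+_\lm$ gives a lattice $W_\Z$ on which the form is integral. The module $L_n(\lm)$ is the quotient of $W_\Z\otimes K$ by the radical of the form. We write $\Z_p$ for the $p$-adic integers.

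\subsection{Induced modules}\label{induced}
Let $\nabla_n(\lm)$ be the space of regular functions $f$ on $\GL_n(K)$ with $f(bg)=\lm(b)f(g)$ for all lower triangular $b$. The group acts on it by right translations, and its socle is $L_n(\lm)$. Restriction to the group $U$ of upper unitriangular matrices $(u_{i,j})$ is injective on $\nabla_n(\lm)$.

For $i<n$, let $D_i$ and $D'_i$ be the minors in the first $i$ rows with columns $1,\ldots,i$ and $1,\ldots,i-1,n$ respectively. For $a\in\Z_{\ge0}^{n-1}$, put
$$
f_{\lm,a}:={\det}^{\lm_n}\prod_{i=1}^{n-1}D_i^{\lm_i-\lm_{i+1}-a_i}(D'_i)^{a_i}.
$$
The following fact is known (see \cite{BKS}). We include the argument, since it is used again in Section~\ref{digits}.

\begin{lemma}\label{lem:f}
Up to scalars, the nonzero $\GL_{n-1}(K)$-high weight vectors of $\nabla_n(\lm)$ are the functions $f_{\lm,a}$ with $a_i\le\lm_i-\lm_{i+1}$ for all $i$. The function $f_{\lm,a}$ has weight $\lm(a)$ and restricts to $\prod_iu_{i,n}^{a_i}$ on $U$.
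\end{lemma}

\begin{proof}
The functions on $U$ that are right invariant under $U\cap\GL_{n-1}(K)$ are the polynomials in $u_{1,n},\ldots,u_{n-1,n}$. The monomial with exponent $a$ has weight $\lm(a)$, and these weights differ already in their first $n-1$ entries. So a high weight vector restricts to a multiple of a monomial. The rational function with the required equivariance that extends this monomial is $f_{\lm,a}$. The minors involved are distinct irreducible polynomials, so $f_{\lm,a}$ is regular exactly when no $D_i$ has a negative exponent.
\end{proof}

For thin $\lm$, we write $f_A$ for the function of weight $\mu_A$. Thus
$$
f_A=\prod_{t\in A}D'_{h_t}\prod_{t\notin A}D_{h_t},
$$
and $\mu_A$ is normal if and only if $f_A\in L_n(\lm)$.

\subsection{Subsets}\label{subsets}
Let $\lm$ be monotone. The {\it type} of $A$ is $r(A):=(r_1,\ldots,r_s)$, where $r_j=|A\cap I_j|$. We write $B\ge A$ if $r(B)=r(A)$ and $|B\cap[u..m]|\ge|A\cap[u..m]|$ for all $u$. For sets of the same type, this is equivalent both to $\mu_B\ge\mu_A$ and to $\Omega_B\subset\Omega_A$. Put
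$$
d(A):=\dim\Omega_A,\qquad \ell(A):=\sum_{j=1}^{s-1}r_j\bigl(|I_{j+1}|-r_{j+1}\bigr).
$$
The class $\mathbf e$ has cohomological degree $2\ell(A)$. The varieties $\Omega_B$ with $B\ge A$ are the closures of the cells of an affine paving of $\Omega_A$. Hence $\mathbf e$ is nonzero in $H^*(\Omega_A;\FF_p)$ if and only if
\begin{equation}\label{eq:exists}
\int_{\Omega_B}\mathbf e\not\equiv0\pmod p\quad\mbox{for some $B\ge A$ with $d(B)=\ell(A)$.}
\end{equation}

\subsection{Complexity}\label{complexity}
The class $\ModP$ consists of the problems ``is $g(w)\not\equiv0\pmod p$?'', where $g$ is a function in $\#{\rm P}$. Let $\per\Gamma$ denote the number of perfect matchings of a bipartite graph $\Gamma$. We use two known facts. First, for each odd prime $p$, deciding whether $\per\Gamma\not\equiv0\pmod p$ is $\ModP$-complete under polynomial time many-one reductions. This comes from Valiant's reduction \cite{Va}, which multiplies the number of solutions by a power of $2$ modulo $p$. Second, if $\ModP={\rm P}$, then ${\rm NP}={\rm RP}$ \cite{VV}.

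\section{Base $p$ expansions}\label{digits}

\begin{lemma}\label{lem:restricted}
Let $\lm$ be $p$-restricted, and let $Z\subset L_n(\lm)$ be the subspace annihilated by all $E_{i,j}$ with $i<j<n$. Then every weight of $Z$ has multiplicity one and equals $\lm(b)$ for some $b\in[0..p-1]^{n-1}$.
\end{lemma}

\begin{proof}
The operators $E_{i,n}$ with $i<n$ commute and satisfy $E_{i,n}^p=0$. Write $E^b:=\prod_iE_{i,n}^{b_i}$. Let $g\in Z$ be a nonzero weight vector, and consider the nonzero vectors $E^bg$ for which $\sum b_i$ is maximal. Their span is annihilated by all $E_{i,n}$ and is stable under all $E_{i,j}$ with $i<j<n$. So it contains a nonzero vector annihilated by all $E_{i,j}$ with $i<j\le n$.

Since $\lm$ is $p$-restricted, such a vector is a multiple of $v^+_\lm$ \cite[II.3.10, II.3.15]{Ja}. The vectors $E^bg$ have distinct weights, so one of them is a nonzero multiple of $v^+_\lm$. Thus $g$ has weight $\lm(b)$, where all $b_i<p$. As $g$ was arbitrary, $E^b$ maps the $\lm(b)$-weight space of $Z$ injectively to $Kv^+_\lm$.
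\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:digits}]
Let $\Fr$ raise the entries of a matrix to the $p$th power. The homomorphism
$$
L_n(\lm^0)\otimes L_n(\lm^1)^{\Fr}\to\nabla_n(\lm),\qquad g\otimes h\mapsto g\cdot(h\circ\Fr),
$$
is nonzero. By Steinberg's tensor product theorem, it is an isomorphism onto $L_n(\lm)$. The identity $f_{\lm^0,a^0}\cdot(f_{\lm^1,a^1}\circ\Fr)=f_{\lm,a}$ now proves sufficiency.

Conversely, let $f_{\lm,a}$ be the image of a tensor $w$. The Lie algebra acts trivially on the second factor, so $w\in Z\otimes L_n(\lm^1)^{\Fr}$, where $Z$ is the space of Lemma~\ref{lem:restricted} for $\lm^0$. All weights of the second factor lie in $p\Z^n$. By the lemma, the only weight of $Z$ that can be congruent to $\lm(a)$ modulo $p$ is $\lm^0(a^0)$, and its multiplicity is one. Hence $w=g\otimes h$, where $g$ and $h$ have weights $\lm^0(a^0)$ and $\lm^1(a^1)$.

On $U$, we have $g\cdot(h\circ\Fr)=\prod_iu_{i,n}^{a_i}$. By unique factorization, both $g$ and $h$ restrict to multiples of monomials in the $u_{i,n}$. They are therefore $\GL_{n-1}(K)$-high weight vectors.
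\end{proof}

\section{Norms}\label{norms}

In this section, $\lm$ is thin and we work in $W$. We use the Gelfand--Tsetlin formula for an orthonormal basis (see \cite[\S2]{Mo}), stated in terms of squared norms.

\begin{proposition}\label{prop:GT}
Let $v$ be a vector of a finite dimensional irreducible $\gl_k$-module with highest weight $\xi$. Suppose that $v$ lies in the isotypic components of highest weights $\nu$ and $\kappa$ for $\gl_{k-1}$ and $\gl_{k-2}$ respectively. Put $x_b=\xi_b-b$, $y_b=\nu_b-b$ and $z_b=\kappa_b-b$.

Then $F_{k-1,k}v$ lies in the sum of those $\gl_{k-1}$-components whose highest weight is obtained from $\nu$ by decreasing one entry by $1$. If decreasing the $a$th entry gives such a component, the projection of $F_{k-1,k}v$ to it has squared norm
$$
-\frac{\prod_{b=1}^k(y_a-x_b-1)\prod_{b=1}^{k-2}(y_a-z_b)}{\prod_{b\ne a}(y_a-y_b)(y_a-y_b-1)}\,(v,v).
$$
\end{proposition}

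By the classical branching rule, $W$ is the orthogonal sum of irreducible $\gl_{n-1}$-modules $W_B$, $B\subset[1..m]$, where the highest vector of $W_B$ has weight $\mu_B$. Put
$$
v_A:=\prod_{u\in A}F_{h_u,n}\,v^+_\lm,
$$
and let $v_{A,B}$ be the projection of $v_A$ to $W_B$. Call an injection $\pi:A\to[1..m]$ {\it admissible} if $\pi(u)\ge u$ for all $u\in A$. For such $\pi$ and $u\in A$, put
$$
R(\pi,u):=[u..m]\setminus\pi\bigl(A\cap[u..m]\bigr).
$$

\begin{lemma}\label{lem:norm}
We have
$$
(v_{A,B},v_{A,B})=\sum_\pi\ \prod_{u\in A}\ \prod_{t\in R(\pi,u)}\frac{c_{\pi(u)}-c_t+1}{c_{\pi(u)}-c_t},
$$
where $\pi$ runs over the admissible injections with image $B$.
\end{lemma}

\begin{proof}
We use induction on $|A|$, the case $A=\varnothing$ being clear. Let $u:=\min A$, $A':=A\setminus\{u\}$ and $i:=h_u$.

Let $M^k$ be the $\gl[k..n]$-submodule generated by $v^+_\lm$. It is irreducible with highest weight $(\lm_k,\ldots,\lm_n)$, and it is annihilated by all $E_{a,b}$ with $a<b$ and $a<k$. So every $\gl[k..n-1]$-highest vector of $M^k$ is a $\gl_{n-1}$-highest vector. It follows that the irreducible $\gl[k..n-1]$-components of $M^k$ are the spaces $M^k\cap W_B$, where $h_t\ge k$ for all $t\in B$.

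We have $v_{A'}\in M^{i+1}$. Hence $v_{A',B'}\in M^{i+1}$, and this vector is zero unless $B'\subset[u+1..m]$. Fix such a set $B'$ and write $\nu:=\mu_{B'}$. Consider the chain
$$
\gl[i+1..n-1]\subset\gl[i..n-1]\subset\gl[i..n]
$$
acting on $M^i$. If we list the indices in the order $i+1,\ldots,n-1,i,n$, it becomes the chain of Proposition~\ref{prop:GT}, and $F_{i,n}$ becomes the operator considered there. Reordering the indices is an inner automorphism, so it does not change the isomorphism types of modules. For the vector $v_{A',B'}$, the three highest weights are therefore
$$
(\nu_{i+1},\ldots,\nu_{n-1}),\qquad(\nu_i,\ldots,\nu_{n-1}),\qquad(\lm_i,\ldots,\lm_n),
$$
where $\nu_i=\lm_i$.

Thus $F_{i,n}v_{A',B'}$ has components only in the modules $W_B$ with $B=B'\cup\{t_0\}$, where $t_0\in[u..m]\setminus B'$. Fix $t_0$ and put $a:=h_{t_0}$, $x_b:=\lm_b-b$ and $y_b:=\nu_b-b$. Up to a common shift of all the variables, the numbers $z_b$ of the proposition are $y_{i+1}+1,\ldots,y_{n-1}+1$. Since $x_i=y_i$, the factor in the proposition equals
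$$
-\frac{\prod_{b=i+1}^n(y_a-x_b-1)\prod_{b=i}^{n-1}(y_a-y_b-1)}{\prod_{b\in[i..n-1],\,b\ne a}(y_a-y_b)(y_a-y_b-1)}
=\frac{\prod_{b=i}^{n-1}(y_a-x_{b+1}-1)}{\prod_{b\in[i..n-1],\,b\ne a}(y_a-y_b)}.
$$
Here $y_a=c_{t_0}$. On the right, the two factors indexed by $b$ cancel if $\nu_b=\lm_{b+1}$. Otherwise $b=h_t$ for some $t\in[u..m]\setminus B'$, and then $y_b=c_t$ and $x_{b+1}+1=c_t-1$. The factor of the numerator with $b=a$ equals $1$. What remains is
$$
\prod_{t\in[u..m]\setminus B}\frac{c_{t_0}-c_t+1}{c_{t_0}-c_t}.
$$

The operator $F_{i,n}$ and the projection to $W_B$ commute with $\gl[i+1..n-1]$. So the contributions of different sets $B'$ to $v_{A,B}$ lie in different isotypic components for this algebra and are orthogonal. Adding their squared norms and putting $\pi(u):=t_0$ completes the induction.
\end{proof}

\section{Geometry of Schubert varieties}\label{geometry}

From now on, $\lm$ is monotone. Define the rational number
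$$
\phi_A:=\sum_{B:\ r(B)=r(A)}(v_{A,B},v_{A,B}).
$$
An admissible injection $\pi$ satisfies $r(\pi(A))=r(A)$ if and only if $u$ and $\pi(u)$ lie in the same interval for every $u\in A$. Indeed, $\pi$ never moves an element to an earlier interval. Let $\Pi_A$ be the set of these injections. By Lemma~\ref{lem:norm},
\begin{equation}\label{eq:phi}
\phi_A=\sum_{\pi\in\Pi_A}\ \prod_{u\in A}\ \prod_{t\in R(\pi,u)}\frac{c_{\pi(u)}-c_t+1}{c_{\pi(u)}-c_t}.
\end{equation}
We write $j(t)$ for the index of the interval containing $t$.

\subsection{Resolution}
We recall the resolution of $\Omega_A$ due to Kempf and Laksov \cite{KL}. Let $Y_A$ be the variety of families of subspaces $(T_u)_{u\in A}$ such that
$$
T_u\subset V_{\ge u},\qquad \dim T_u=|A\cap I_{j(u)}\cap[u..m]|,\qquad T_u^-\subset T_u.
$$
Here $T_u^-$ denotes $T_{u'}$ for the next element $u'>u$ of $A\cap I_{j(u)}$, and is zero if there is no such element. Choosing the lines $T_u/T_u^-\subset V_{\ge u}/T_u^-$ in decreasing order of $u$ exhibits $Y_A$ as a tower of projective bundles. Keeping only the largest subspace in each $V_j$ gives a birational morphism $Y_A\to\Omega_A$.

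Let the torus $(\CC^\times)^m$ act on $e_t$ with weight $-\eta_t$, so that the equivariant cohomology of a point is $\Z[\eta_1,\ldots,\eta_m]$. The fixed points of $Y_A$ are indexed by $\Pi_A$: at the point $\pi$, the line $T_u/T_u^-$ is spanned by $e_{\pi(u)}$. The equivariant class $\theta_u:=c_1((T_u/T_u^-)^*)$ restricts there to $\eta_{\pi(u)}$. The product $\tau_\pi$ of the tangent weights and the restriction $\mathbf e_\pi$ of the equivariant class $\mathbf e$ are
\begin{equation}\label{eq:weights}
\tau_\pi=\prod_{u\in A}\prod_{\substack{t\in R(\pi,u)\\ j(t)=j(u)}}(\eta_{\pi(u)}-\eta_t),\qquad
\mathbf e_\pi=\prod_{u\in A}\prod_{\substack{t\in R(\pi,u)\\ j(t)=j(u)+1}}(\eta_{\pi(u)}-\eta_t).
\end{equation}

Let $H\in\Z_p[\theta,\eta]$ be homogeneous of degree $k$, and let $H_\pi$ be its value at $\theta_u=\eta_{\pi(u)}$. The localization formula \cite{AF} states that
\begin{equation}\label{eq:loc}
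\sum_{\pi\in\Pi_A}\frac{\mathbf e_\pi H_\pi}{\tau_\pi}
\end{equation}
is the equivariant integral of $\mathbf eH$ over $Y_A$. It is therefore a homogeneous polynomial in $\Z_p[\eta]$ of degree $k+\ell(A)-d(A)$. It vanishes if this degree is negative. If the degree is zero, it equals the ordinary integral $\int_{Y_A}\mathbf e\,H(\theta,0)$.

\subsection{Reduction modulo $p$}

\begin{lemma}\label{lem:phi}
The number $\phi_A$ belongs to $\Z_p$. Moreover,
\begin{enumerate}
\item if $\mathbf e$ vanishes in $H^*(\Omega_A;\FF_p)$, then $\phi_A\equiv0\pmod p$;
\item if $d(A)=\ell(A)$, then $\phi_A\equiv\epsilon\int_{\Omega_A}\mathbf e\pmod p$ for some unit $\epsilon\in\Z_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the power series
$$
g_0(x):=1+x,\qquad g_1(x):=\frac1{x-1},\qquad g_k(x):=\frac{x+1-k}{x-k}\quad(2\le k<s).
$$
Since $s\le p$, they are units of $\Z_p[[x]]$. Hence
$$
G:=\prod_{u\in A}\frac{\prod_{t\in[u..m]}g_{j(t)-j(u)}(\theta_u-\eta_t)}{\prod_{u'\in A\cap[u..m]}g_{j(u')-j(u)}(\theta_u-\theta_{u'})}
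$$
is a unit of $\Z_p[[\theta,\eta]]$. At a fixed point $\pi$, the denominators cancel, and
$$
G_\pi=\prod_{u\in A}\ \prod_{t\in R(\pi,u)}g_{j(t)-j(u)}(\eta_{\pi(u)}-\eta_t).
$$

Now specialize $\eta_t$ to the integer $c_t-c-j(t)$. All these integers are divisible by $p$, so the series converge $p$-adically. They are distinct within each interval, so $\tau_\pi\ne0$. With $x=\eta_{\pi(u)}-\eta_t$ and $k=j(t)-j(u)$, the corresponding factor of~(\ref{eq:phi}) is $(x+1-k)/(x-k)$. This equals $g_0(x)/x$ for $k=0$, $xg_1(x)$ for $k=1$, and $g_k(x)$ for $k\ge2$. Comparing with~(\ref{eq:weights}), we get
$$
\phi_A=\sum_{\pi\in\Pi_A}\frac{\mathbf e_\pi G_\pi}{\tau_\pi}.
$$

Apply~(\ref{eq:loc}) to each homogeneous component $G^{(k)}$ of $G$. The components with $k<d(A)-\ell(A)$ contribute zero, and those with $k>d(A)-\ell(A)$ contribute elements of $p\Z_p$. Therefore $\phi_A\in\Z_p$ and
$$
\phi_A\equiv\int_{Y_A}\mathbf e\cdot G^{(d(A)-\ell(A))}(\theta,0)\pmod p,
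$$
where a component of negative degree is zero. The class $\mathbf e$ is pulled back from $\Omega_A$, which gives (i). The constant term of $G$ is a unit and $Y_A\to\Omega_A$ is birational, which gives (ii).
\end{proof}

\section{Proof of the criterion}\label{criterion}

\subsection{Central characters}
For a type $r$, let $P_r$ be the orthogonal projection of $W$ to the sum of all $W_B$ with $r(B)=r$. It commutes with $\gl_{n-1}$ and preserves weights. By definition,
\begin{equation}\label{eq:proj}
\phi_A=(P_rv_A,P_rv_A)\quad\mbox{for }r=r(A).
\end{equation}

\begin{lemma}\label{lem:blocks}
The operators $P_r$ preserve $W_\Z\otimes\Z_p$. They induce an orthogonal decomposition $L_n(\lm)=\bigoplus_rL^r$ into $\GL_{n-1}(K)$-submodules. Any high weight vector of weight $\mu_B$ lies in $L^{r(B)}$.
\end{lemma}

\begin{proof}
The Capelli determinant of $\gl_{n-1}$ is a polynomial in a variable $y$ whose coefficients are central and are integral polynomials in the $E_{i,j}$. In a suitable normalization, it acts on a highest vector of weight $\nu$, over any field, by $\prod_{b<n}(y-\nu_b+b)$. So it acts on $W_B$ by
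$$
\chi_B(y)=\chi_\varnothing(y)\prod_{t\in B}\frac{y-c_t+1}{y-c_t}.
$$
Put $r_j:=0$ for $s<j\le p$ and read the indices modulo $p$. The reduction of $\chi_B/\chi_\varnothing$ modulo $p$ has order $r_{j+1}-r_j$ at $y=c+j$. Hence two sets of the same cardinality have congruent polynomials $\chi_B$ if and only if they have the same type.

The lattice $W_\Z\otimes\Z_p$ is the direct sum of its levels, since each level is a sum of weight spaces. On a fixed level, the coefficients of the Capelli determinant generate a finite commutative $\Z_p$-algebra. This algebra is a product of local rings, one for each reduction of the polynomials $\chi_B$ modulo $p$. Its primitive idempotents are thus the operators $P_r$ belonging to that level.

These operators are self-adjoint, so they preserve the radical of the form on $W_\Z\otimes K$ and descend to $L_n(\lm)$. The last assertion follows by comparing levels and eigenvalues of the Capelli determinant.
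\end{proof}

\begin{lemma}\label{lem:top}
Suppose that $\phi_B\equiv0\pmod p$ for all $B>A$. Then $\mu_A$ is normal if and only if $\phi_A\not\equiv0\pmod p$.
\end{lemma}

\begin{proof}
Put $r:=r(A)$. By the Poincar\'e--Birkhoff--Witt theorem, $L^r$ is spanned by the vectors
$$
F\cdot P_r\prod_{i<n}F_{i,n}^{(a_i)}\,v^+_\lm,
$$
where $F$ is a monomial in the divided powers of the $F_{i,j}$ with $i<j<n$.

Let $B$ be a set of type $r$ such that $L^r$ has no weight greater than $\mu_B$. A spanning vector of weight $\mu_B$ then vanishes unless $F=1$. So the $\mu_B$-weight space of $L^r$ is spanned by $P_rv_B$, and it consists of high weight vectors. The form is nondegenerate on this weight space. By~(\ref{eq:proj}) and Lemma~\ref{lem:blocks}, the weight $\mu_B$ is normal if and only if $\phi_B\not\equiv0\pmod p$.

It remains to show that this applies to $B=A$. Otherwise, choose a maximal weight $\nu>\mu_A$ of $L^r$. Any vector of $L^r$ of weight $\nu$ is a high weight vector. By Lemmas~\ref{lem:f} and~\ref{lem:blocks}, we have $\nu=\mu_B$ for some $B$ of type $r$. Then $B>A$, and the previous paragraph gives $\phi_B\not\equiv0\pmod p$, contrary to the hypothesis.
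\end{proof}

\subsection{Moving a node}

\begin{lemma}\label{lem:move}
If $B\ge A$, then $f_A$ belongs to the $\GL_{n-1}(K)$-submodule of $\nabla_n(\lm)$ generated by $f_B$.
\end{lemma}

\begin{proof}
One can pass from $B$ to $A$ by repeatedly replacing an element $t+1$ with a missing element $t$ of the same interval. So we may assume that a single replacement is needed. Put $i:=h_t$, $j:=h_{t+1}$ and $k:=j-i+1$. Then $k=c_t-c_{t+1}$ is divisible by $p$.

Let $H\cong\GL_k(K)$ be the subgroup of $\GL_{n-1}(K)$ corresponding to the indices $[i..j]$. We have $f_B=D_iD'_j\,g$ and $f_A=D'_iD_j\,g$, where $g$ is the product of the remaining minors. Each of those minors involves either all or none of the columns $i,\ldots,j$. Hence $H$ multiplies $g$ by a character.

For $a\in[i..j]$, let $X_a$ be the minor in the first $i$ rows with columns $1,\ldots,i-1,a$. For $b\in[1..j]$, let $Q_b$ be obtained from $D_j$ by putting column $n$ in place of column $b$. An element $h\in H$ sends the row $X=(X_i,\ldots,X_j)$ to $Xh$, and the column $Q=(Q_i,\ldots,Q_j)^{\rm t}$ to $\det(h)\,h^{-1}Q$. So the map
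$$
\psi:\gl_k(K)\to\nabla_n(\lm),\qquad\psi(M):=XMQ\cdot g,
$$
intertwines conjugation with the action of $H$, up to a character.

The matrix unit in the upper right corner is sent to $X_iQ_jg=f_B$. Its conjugates span all matrices of trace zero. These include the identity matrix, because $p$ divides $k$. It therefore suffices to show that $\psi(1)=f_A$.

By Cramer's rule, in the first $j$ rows we have
$$
D_j\cdot(\mbox{column }n)=\sum_{b=1}^jQ_b\cdot(\mbox{column }b).
$$
Adjoin both sides to the columns $1,\ldots,i-1$ and take the determinant of the first $i$ rows. The terms with $b<i$ vanish, and we get $D_jD'_i=\sum_{b=i}^jX_bQ_b$, as required.
\end{proof}

\subsection{``If-part'' of Theorem~\ref{th:euler}}
Choose $B$ as in~(\ref{eq:exists}). For any $B'>B$, we have $d(B')<\ell(B')$, so $\mathbf e$ vanishes on $\Omega_{B'}$. By Lemma~\ref{lem:phi}, $\phi_{B'}\equiv0$ for all $B'>B$, while $\phi_B\not\equiv0\pmod p$. Lemma~\ref{lem:top} shows that $f_B\in L_n(\lm)$. By Lemma~\ref{lem:move}, $f_A\in L_n(\lm)$.

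\subsection{``Only if-part'' of Theorem~\ref{th:euler}}
Suppose that $\mathbf e$ vanishes in $H^*(\Omega_A;\FF_p)$. Then it vanishes in $H^*(\Omega_B;\FF_p)$ for every $B\ge A$. By Lemma~\ref{lem:phi}, $\phi_B\equiv0\pmod p$ for all $B\ge A$. By Lemma~\ref{lem:top}, the weight $\mu_A$ is not normal.\qed

\subsection{Proof of Theorem~\ref{th:LR}}
Consecutive numbers $h_t$ differ by $p-1$ or $p-2$. As $p$ is odd, they increase strictly, from $p-1$ to $n-1$. We have $\lm_{h_t}=3N+1-t$, and so
$$
c_t=3N-pt+\lceil t/N\rceil.
$$
Thus $\lm$ is monotone, with three intervals of length $N$.

Identify each $V_j$ with $\CC^N$. The variety $\Omega_A$ is the product of three Schubert varieties of $\Gr(r,\CC^N)$, with classes $\sigma_\alpha$, $\sigma_\beta$ and $\sigma_{\gamma^\vee}$. Their codimensions add up to $r(N-r)$, whence $d(A)=2r(N-r)=\ell(A)$.

The natural maps $S_1\to\CC^N/S_2$ and $S_2\to\CC^N/S_3$ form a section of the bundle defining $\mathbf e$. This section vanishes transversally along the diagonal $S_1=S_2=S_3$. Therefore
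$$
\int_{\Omega_A}\mathbf e=\int_{\Gr(r,\CC^N)}\sigma_\alpha\sigma_\beta\sigma_{\gamma^\vee}=c_{\alpha,\beta}^\gamma.
$$
The result follows from Theorem~\ref{th:euler} and~(\ref{eq:exists}).\qed

\section{Proof of the main result}\label{main}

In this section, $p$ is odd. We write $[x^w]f$ for the coefficient of the monomial $x^w$ in a polynomial $f$. Facts on symmetric functions are taken from \cite[Chapter~I]{Ma}.

\subsection{Alternants}\label{alternants}
Let $\Gamma$ be a bipartite graph. Disposing of trivial cases, we may assume that it has an edge and has no isolated vertices. We may also assume that all degrees are at most $3$. Indeed, a vertex of larger degree can be replaced by a path $v'$, $w$, $v''$, with two of its edges attached to $v'$ and the others to $v''$. This operation keeps the graph bipartite and preserves $\per\Gamma$.

Number the edges $1,\ldots,k$, and label the vertices on each side by distinct elements of $[1..k]$. Let $L(f)$ and $R(f)$ be the labels of the left and right ends of an edge $f$. At every vertex, mark one of the incident edges. Put $\epsilon(f):=1$ if $f$ is marked at its left end, and $\epsilon(f):=0$ otherwise. Put $\epsilon'(f):=0$ if $f$ is marked at its right end, and $\epsilon'(f):=1$ otherwise.

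Let $b:=2k+1$. For $f\in[1..k]$, define
$$
\begin{array}{ll}
\omega^1_f:=fb^3+L(f)b+\epsilon(f),\qquad&\omega^2_f:=(k-f)b^3,\\[4pt]
\omega^3_f:=fb^4+R(f)b^2+\epsilon'(f),\qquad&\omega^4_f:=(k-f)b^4,
\end{array}
$$
$$
w_f:=kb^4+kb^3+R(f)b^2+L(f)b+1.
$$
Consider the polynomial
$$
\Phi(x_1,\ldots,x_k):=\prod_{i=1}^4\det\bigl(x_g^{\omega^i_f}\bigr)_{g,f\in[1..k]}.
$$
Its degree in each variable is less than $b^5$, and so is each $w_f$.

\begin{lemma}\label{lem:alternants}
We have $[x^w]\Phi=2^z\per\Gamma$, where $z$ is the number of vertices of degree~$3$.
\end{lemma}

\begin{proof}
No carries occur when the sum $\omega^1_{f_1}+\omega^2_{f_2}+\omega^3_{f_3}+\omega^4_{f_4}$ is computed in base $b$. So this sum equals $w_g$ if and only if
$$
f_1=f_2,\quad f_3=f_4,\quad L(f_1)=L(g),\quad R(f_3)=R(g),\quad\epsilon(f_1)+\epsilon'(f_3)=1.
$$
Thus a term contributing to $[x^w]\Phi$ uses one permutation $\sigma$ in the first two determinants and one permutation $\tau$ in the last two. In particular, its sign is positive. The remaining conditions say that $\sigma$ preserves left ends, that $\tau$ preserves right ends, and that the sets
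$$
\{g\mid\sigma(g)\mbox{ is marked at its left end}\},\qquad\{g\mid\tau(g)\mbox{ is marked at its right end}\}
$$
coincide.

The first set has exactly one edge at each left vertex, and the second has exactly one edge at each right vertex. Their common value is therefore a perfect matching. Every perfect matching arises from exactly $\prod_v(\deg v-1)!=2^z$ pairs $(\sigma,\tau)$.
\end{proof}

\subsection{Steinberg character}

\begin{proposition}\label{prop:LRhard}
From $\Gamma$, one can construct partitions $\alpha,\beta,\gamma$, written in unary, such that $|\alpha|+|\beta|=|\gamma|$ and
$$
c_{\alpha,\beta}^\gamma\equiv\pm2^z\per\Gamma\pmod p.
$$
The construction, including the sign, takes time polynomial in $p$ and the size of~$\Gamma$.
\end{proposition}

\begin{proof}
Put $\delta:=(k-1,\ldots,1,0)$ and $\Delta(x):=\prod_{f<g}(x_f-x_g)$. Each sequence $\omega^i$ has distinct nonnegative entries. Sort it in decreasing order and subtract $\delta$ to get a partition $\rho^i$. In terms of Schur polynomials in $x_1,\ldots,x_k$, we have
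$$
\Phi=\pm\,s_{\rho^1}s_{\rho^2}s_{\rho^3}s_{\rho^4}\,\Delta^4.
$$

We now trade the factor $\Delta^4$ for Schur polynomials. Let $q$ be the least power of $p$ with $q\ge b^5$, so that $q<pb^5$. Writing $x^q$ for $(x_1^q,\ldots,x_k^q)$, we have
$$
s_{(q-1)\delta}=\Delta(x^q)/\Delta(x)\equiv\Delta(x)^{q-1}\pmod p.
$$
Since $(q-1)(q-4)=4+q(q-5)$, it follows that
$$
\Psi:=s_{\rho^1}s_{\rho^2}s_{\rho^3}s_{\rho^4}\,\bigl(s_{(q-1)\delta}\bigr)^{q-4}\equiv\pm\,\Phi(x)\,\Delta(x^q)^{q-5}\pmod p.
$$
Put $w':=w+q(q-5)\delta$. All exponents occurring in $\Phi$ and all entries of $w$ lie in $[0..q-1]$. Hence
\begin{equation}\label{eq:Psi}
[x^{w'}]\Psi\equiv\pm\,[x^w]\Phi\cdot[x^{(q-5)\delta}]\Delta^{q-5}=\pm2^z\per\Gamma\pmod p.
\end{equation}
Here we used Lemma~\ref{lem:alternants} and the fact that $x^{(q-5)\delta}$ is the lexicographically leading monomial of $\Delta^{q-5}$.

It remains to write $[x^{w'}]\Psi$ as a single Littlewood--Richardson coefficient. Regard $\Psi$ as a product of Schur functions in infinitely many variables. The coefficient in question is the Hall scalar product of $\Psi$ with the product of the complete symmetric functions of degrees $w'_1,\ldots,w'_k$.

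Any product of Schur functions is the skew Schur function of the diagram obtained by placing the factors corner to corner. In particular, this product of complete symmetric functions equals $s_{\beta/\beta'}$, where $\beta/\beta'$ consists of rows of lengths $w'_f$. In the same way, $\Psi s_{\beta'}=s_{\gamma/\alpha}$ for a skew diagram $\gamma/\alpha$. Therefore
$$
[x^{w'}]\Psi=\langle\Psi,s_{\beta/\beta'}\rangle=\langle\Psi s_{\beta'},s_\beta\rangle=\langle s_{\gamma/\alpha},s_\beta\rangle=c_{\alpha,\beta}^\gamma.
$$
The numbers of rows and columns of all these diagrams are bounded by polynomials in $k$ and $q$.

If $|\alpha|+|\beta|\ne|\gamma|$, then the coefficient is zero. In that case we replace the triple by $\alpha=\varnothing$, $\beta=(2)$, $\gamma=(1,1)$, whose coefficient is also zero. The proposition now follows from~(\ref{eq:Psi}).
\end{proof}

{\bf Remark.} Narayanan \cite{Na} proved that Littlewood--Richardson coefficients are $\#{\rm P}$-hard to compute from binary input. That is not enough for our purpose, because the rank $n$ in Theorem~\ref{th:LR} is proportional to $N$. By the Chinese remainder theorem, Proposition~\ref{prop:LRhard} gives $\#{\rm P}$-hardness for unary input under Turing reductions. The unary question is discussed in \cite{Pa}; we make no claim of priority for this by-product.

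\subsection{Proof of Theorem~\ref{th:hard}}
Given $\Gamma$, construct $\alpha,\beta,\gamma$ by Proposition~\ref{prop:LRhard}. Take the smallest rectangle $r\times(N-r)$ containing these partitions, and let $n$, $\lm$ and $\mu:=\mu_A$ be as in Theorem~\ref{th:LR}. Then $n<3Np$, and the entries of $\lm$ and $\mu$ lie in $[0..3N]$. So both weights can be written in unary in polynomial time.

By Theorem~\ref{th:LR}, the weight $\mu$ is normal for $\lm$ if and only if $2^z\per\Gamma\not\equiv0\pmod p$. As $p$ is odd, this is equivalent to $\per\Gamma\not\equiv0\pmod p$. The remaining assertions follow from the two facts recalled in Section~\ref{complexity}.\qed

\medskip

{\bf Remark.} The instances just constructed are thin, and hence $p$-restricted, and at most one node is removed from each row. Together with Theorem~\ref{th:digits}, this locates the difficulty of the problem in the interaction between different rows. Removing any number of nodes from a single row is governed by matchings.

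\section{Appendix: List of Notations}

\begin{tabular}{p{2.9cm}p{9cm}}
$L_n(\lm)$, $\nabla_n(\lm)$ & irreducible and induced modules with highest weight $\lm$;\\[2pt]
$\lm(a)$ & $\lm-\sum_ia_i\alpha(i,n)$;\\[2pt]
$D_i$, $D'_i$, $f_{\lm,a}$, $f_A$ & minors and high weight vectors, Section~\ref{induced};\\[2pt]
$h_t$, $c_t$ & rows and contents of the removable nodes of a thin weight;\\[2pt]
$\mu_A$ & $\lm-\sum_{t\in A}\alpha(h_t,n)$;\\[2pt]
$I_j$, $j(t)$ & intervals of a monotone weight; index of the interval containing $t$;\\[2pt]
$r(A)$, $B\ge A$ & type of $A$ and order on subsets, Section~\ref{subsets};\\[2pt]
$\Omega_A$, $d(A)$, $Y_A$ & Schubert variety, its dimension and its resolution;\\[2pt]
$\mathbf e$, $\ell(A)$ & Euler class and the rank of the bundle defining it;\\[2pt]
$W$, $W_\Z$, $W_B$ & irreducible module over $\Q$, its lattice and its $\gl_{n-1}$-components;\\[2pt]
$v_A$, $v_{A,B}$ & $\prod_{u\in A}F_{h_u,n}v^+_\lm$ and its projection to $W_B$;\\[2pt]
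$R(\pi,u)$ & $[u..m]\setminus\pi(A\cap[u..m])$;\\[2pt]
$\Pi_A$, $\phi_A$ & fixed points of $Y_A$ and the sum~(\ref{eq:phi});\\[2pt]
$P_r$, $L^r$ & projection and summand of type $r$, Lemma~\ref{lem:blocks};\\[2pt]
$\per\Gamma$ & number of perfect matchings of $\Gamma$.
\end{tabular}

\end{document}
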